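# Accessibility and the Determination of Moving Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study second order hyperbolic equations outside an obstacle which moves within a fixed cylinder. Waves are generated on one open part of the boundary of the cylinder and recorded on another, during an arbitrary time interval. We show that two obstacles give the same Cauchy data exactly when the time-like curves from the sources to the receivers fill out the same set. This holds for coefficients analytic in time, and also for generic smooth coefficients. For the wave equation it follows that an obstacle is determined by its Cauchy data if and only if each point of its boundary is accessible both forward and backward in time.

## §1. Introduction

This article gives a necessary and sufficient condition for a moving obstacle to be determined by measurements on a cylinder around it. Let $n\ge 2$, let $C=\{(x,t)\in\mathbb R^n\times\mathbb R:|x|<\rho\}$, and let
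$$Lu=\partial_t^2u-2a\cdot\nabla_x\partial_tu-\nabla_x\cdot A\nabla_xu-L_1u. \tag{1}$$
The coefficients are real smooth functions of $(x,t)$, the matrix $A$ is symmetric and positive definite, and $L_1$ has order one. We write $g$ for the Lorentz metric dual to the symbol $\tau^2-2\tau a\cdot\xi-\xi\cdot A\xi$. A vector is *time-like* when $g$ is positive on it. For the vector $(v,1)$ this means
$$(v+a)\cdot(A+aa^T)^{-1}(v+a)<1. \tag{2}$$
These $v$ form an open ellipsoid containing $0$. A piecewise $C^1$ curve $(x(t),t)$ is *time-like* if its one-sided velocities satisfy (2), and *causal* if they satisfy (2) with $\le$. A hypersurface is *time-like* if it has a time-like tangent vector at each point.

A *moving domain* is a connected open set $Q\subset\mathbb R^{n+1}$ with smooth time-like boundary and with complement contained in $C$. We require no uniformity as $|t|\to\infty$. Put $M_Q=\overline Q\cap\overline C$. For $f\in C_c^\infty(\partial C)$ let $u_Q^f$ solve
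$$Lu=0\ \text{in } M_Q,\qquad u=0\ \text{on }\partial Q,\qquad u=f\ \text{on }\partial C,\qquad u=0\ \text{for }t\ll0 .$$
Let $\Gamma,\Gamma'$ be nonempty open subsets of $\{|x|=\rho\}$, possibly disjoint. Let $-\infty\le T_0<T_1\le\infty$, and set $\Sigma=\Gamma\times(T_0,T_1)$ and $\Sigma'=\Gamma'\times(T_0,T_1)$. The Cauchy data are
$$\mathcal K(Q;\Sigma,\Sigma')=\{(f,\partial_\nu u^f_Q|_{\Sigma'}):f\in C_c^\infty(\Sigma)\}.$$
When $\Sigma=\Sigma'=\partial C$ we write $\mathcal K(Q)$. The operator $L$ is known, and $Q$ is to be found.

Following Eskin and Ralston [ER], we call a point of $\partial Q$ *accessible forward* if a causal curve in $M_Q$ leads from $\partial C$ to it, and *accessible backward* if one leads from it to $\partial C$. Stefanov [St] found periodically moving obstacles which have inaccessible points and are not determined by their data. Eskin and Ralston posed the problem of characterizing the domains which $\mathcal K(Q)$ determines. They proved uniqueness when the sections $\Omega_t=\{x:(x,t)\in Q\}$ are the images of $\Omega_0$ under diffeomorphisms $\Psi^t$, fixed near $\partial C$, with uniformly time-like trajectories and uniformly bounded Jacobian matrices [ER, Theorem 4.1].

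We solve the characterization problem for the operators considered in [ER], which include $\partial_t^2-\Delta$:

*$\mathcal K(Q)$ determines $Q$ if and only if every point of $\partial Q$ is accessible both forward and backward.*

This is Theorem 4.2. It comes from a result valid for all moving domains. Let $D(Q)$ be the union of the time-like curves in $M_Q$ which start on $\Sigma$ and end on $\Sigma'$. Theorem 4.1 says that
$$\mathcal K(Q;\Sigma,\Sigma')=\mathcal K(R;\Sigma,\Sigma')\quad\Longleftrightarrow\quad D(Q)=D(R). \tag{3}$$
The only hypothesis for (3) is the following property of $L$ and its adjoint $L^*$.

**(U)** *A smooth solution of $Lu=0$, or of $L^*u=0$, which is defined near a point of a smooth time-like hypersurface and vanishes on one side of it, vanishes near that point.*

Property (U) holds when the coefficients are analytic in $t$, as is assumed in [ER]. We show that it also holds for all smooth operators outside a set of first category. We do not know whether (3) remains true for the exceptional operators.

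In §2 we prove what is needed about accessibility and finite speed of propagation. In §3 we give an accessible periodic obstacle to which the theorem of [ER] does not apply. Part of it cannot be reached by deforming time-like curves with both ends on $\partial C$, which is how unique continuation is used in [ER]. The proof in §4 uses curves with one end on $\Sigma'$ and the other end sliding along the first wave front from $\Sigma$. Such a curve could be stopped by the second obstacle. We rule this out by showing that the solutions $u^f_Q$ cannot all vanish on a time-like hypersurface behind the front.

The earlier uniqueness theorems known to us are those of Cooper and Strauss [CS] for convex obstacles, of Stefanov [St] for obstacles at rest for large $|t|$, and of [ER]. The invisibility of inaccessible regions, which is the easier half of (3), is Stefanov's idea. Oksanen and Sarkkinen [OS] have recently used the same mechanism for the Lorentzian Calderón problem. For the recovery of unknown time-analytic coefficients under a geometric control condition, see Eskin [E]. Continuation through a family of non-characteristic surfaces goes back to John [J]. Its formulation by deformations of time-like curves, as in our Lemma 4.5, is the classical form of Borchers' "timelike tube theorem"; see [Sr] and [SW].

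## §2. Accessibility and Finite Speed of Propagation

In this section $Q$ is a fixed moving domain, $M=M_Q$, and (U) is not used. The Dirichlet problem for $L$ in $M$, with smooth right side and boundary values vanishing for $t\le t_0$, has a unique smooth solution vanishing for $t\le t_0$ [Hö, Theorem 24.1.1]. The same holds for $L^*$ and with time reversed.

As in [St] and [ER, §4.2], we straighten the domain. Choose a smooth time-like vector field $X=X_Q=(v(x,t),1)$ which is tangent to $\partial Q$ and equals $(0,1)$ near $\partial C$. These conditions are convex and can be met locally, so a partition of unity produces $X$. Its flow identifies $M$ with $Y\times\mathbb R$, where $Y=\overline\Omega_0\cap\{|y|\le\rho\}$ is a compact connected smooth domain. The identification preserves $t$ and is the identity on $\partial C$. We call the lines $y=\text{const}$ *vertical*. They are time-like. For $p=(y,t)$ we write $p+s=(y,t+s)$.

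In these coordinates the time-like velocities at $(y,t)$ again form an open ellipsoid containing $0$. Write it as $\{v:\mu(y,t,v)<1\}$, with $\mu$ positively homogeneous of degree one in $v$. The function $\mu$ is smooth and positive for $v\ne0$. Hence on each bounded time interval there is a $K$ with
$$\mu(y,t,v)\le K|v|,\qquad \mu(y,t,v)\le e^{K|t-s|}\mu(y,s,v). \tag{4}$$

For $Z\subset M$ let $I^+(Z)=I_Q^+(Z)$ be the set of final points of nonconstant time-like curves in $M$ which start in $Z$. Define $I^-(Z)$ by reversing time. The next proposition contains versions of standard facts of Lorentzian geometry. It also holds with time reversed.

**Proposition 2.1.**

(a) *The set $I^+(Z)$ is open in $M$. Every compact time-like curve in $M$ is a uniform limit of time-like curves which have the same endpoints and otherwise lie in the interior of $M$.*

(b) *If $Z$ is compact and $\delta>0$, then $I^+(Z-\delta)$ contains the closure of the set of points reached from $Z$ by causal curves in $M$.*

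(c) *For finite $\alpha<\beta$ there is a Lipschitz function $\phi:Y\to[\alpha,\beta]$ with*
$$I^+(Z)\cap\{\alpha<t<\beta\}=\{\phi(y)<t<\beta\}.$$

*Proof.* (a) Near the final point $p$ of a time-like curve use coordinates in which $Y$ is convex. The chord to $p$ from a slightly earlier point of the curve is time-like. It stays time-like when $p$ is moved a little in $M$. This proves openness.

Let $\kappa_s$ be the flow of a vector field on $Y$ pointing strictly inward on $\partial Y$. Given a time-like curve $(y(t),t)$, $t_1\le t\le t_2$, replace $y(t)$ by $\kappa_{\epsilon(t-t_1)(t_2-t)}(y(t))$. For small $\epsilon>0$ this gives the required approximation.

(b) Let $p_k\to p$, where $p_k$ is reached from $q_k\in Z$ by a causal curve. These curves lie in a bounded time interval. We may decrease $\delta$, so we assume that (4) holds on this interval enlarged by $\delta$, and that $K\delta\le1$. Replace the $k$-th curve $(y(s),s)$, $t_1\le s\le t_2$, by
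$$s\mapsto (y(s),\,s-\epsilon(s)),\qquad \epsilon(s)=\delta e^{-2K(s-t_1)}.$$
By (4) the new velocity satisfies $\mu\le e^{K\epsilon}/(1+2K\epsilon)<1$. So the new curve is time-like. It joins $q_k-\delta$ to $p_k-\delta_k$, and along a subsequence $\delta_k\to\delta'>0$. The open set $I^-(p)$ contains $p-\delta'$, hence some $p_k-\delta_k$. Thus $p\in I^+(Z-\delta)$.

(c) The set $I^+(Z)$ is open and contains the vertical ray above each of its points. So it has the stated form for some $\phi:Y\to[\alpha,\beta]$. By (4) a path in $Y$ traversed at speed $1/(2K)$ is time-like. Hence $\phi(y')\le\phi(y)+2Kd(y,y')$, where $d$ is the distance within $Y$. ∎

For the wave operator the following domain of dependence theorem goes back to Inoue [In].

**Proposition 2.2.** *Let $P=I^-(Z)$. Suppose that $u\in C^\infty(P)$ satisfies $Lu=0$, vanishes on $P\cap\partial M$, and vanishes for $t\le t_0$. Then $u=0$ in $P$. In particular, $u^f_Q$ vanishes outside $I^+(\operatorname{supp}f)$.*

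*Proof.* We may take $u$ real. By continuity it suffices to show that $u=0$ in $I^-(p)$ for each $p\in P$. Since $p+\delta\in P$ for some $\delta>0$, Proposition 2.1(b) shows that the closure of $I^-(p)$ lies in $P$. By Proposition 2.1(c),
$$I^-(p)\cap\{t>t_0\}=\{t_0<t<\phi(y)\}$$
with $\phi$ Lipschitz.

Let $\nabla$ be the gradient for $g$, and consider the energy current
$$V=(Xu)\nabla u-\tfrac12g(\nabla u,\nabla u)X+u^2X=(V^y,V^t).$$
Because $X$ is time-like, $V$ lies in the closed forward cone, and $V^t$ is comparable to $u^2+|du|^2$ on compact sets. The equation gives $|\operatorname{div}V|\le cV^t$ in $I^-(p)\cap\{t\ge t_0\}$. On $P\cap\partial M$ we have $Xu=0$, so $V$ is tangent to $\partial M$ there.

If $\phi(y)>t_0$, the point $(y,\phi(y))$ is not in $I^-(p)$, and a time-like curve starting there cannot enter $I^-(p)$. Hence, wherever $\phi$ is differentiable and exceeds $t_0$, we have $v\cdot\partial_y\phi\le1$ for all time-like $(v,1)$. Thus the flux $V^t-V^y\cdot\partial_y\phi$ through the graph is nonnegative almost everywhere. The divergence theorem on $\{t_0<t<\min(s,\phi(y))\}$ now gives
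$$e(s):=\int_{\{\phi>s\}}V^t(y,s)\,dy\le c\int_{t_0}^se(t)\,dt .$$
By Gronwall's inequality $e=0$, and so $u=0$ in $I^-(p)$.

For the last assertion apply this to $u^f_Q$ on $I^-(p)$, where $p\notin I^+(\operatorname{supp}f)$. ∎

To pass from boundary points to interior points we use a condition which is among the standing assumptions of [ER]:
$$a\ \text{is bounded, and } A\ge\delta I\ \text{for some }\delta>0. \tag{5}$$

**Proposition 2.3.** *Assume (5). If every point of $\partial Q$ is accessible forward, then $I^+(\Gamma\times\mathbb R)=M$. If every point of $\partial Q$ is accessible backward, then $I^-(\Gamma'\times\mathbb R)=M$.*

*Proof.* We have $(A+aa^T)^{-1}\le\delta^{-1}I$. Also $a\cdot(A+aa^T)^{-1}a=s/(1+s)$, where $s=a\cdot A^{-1}a$ is bounded. So by (2) there is a $c>0$ such that all curves with $|\dot x|\le c$ are time-like.

Moving along the sphere at speed $c$, we see that $I^+(\Gamma\times\mathbb R)$ contains $\partial C$. By Proposition 2.1(b) it then contains $\partial Q$. Finally, a straight line of speed $c$ followed backward from an interior point must meet $\partial M$. The second statement follows by reversing time. ∎

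## §3. Stefanov's Channel Opened at Both Ends

The moving channel below is a variant of those in [St] and [ER, §3]. Take $n=2$, $L=\partial_t^2-\Delta$ and $\rho=6$. Choose $\chi\in C_c^\infty(-3,3)$ with $0\le\chi\le1$, $|\chi'|\le1$ and $\chi=1$ on $[-1,1]$. Put
$$h(x_1,t)=\chi(x_1)\sin\pi(2x_1-t).$$
The obstacle consists of the two bodies
$$\{|x_1|\le4,\ h+\tfrac12\le x_2\le3\}\quad\text{and}\quad\{|x_1|\le4,\ -3\le x_2\le h-\tfrac12\},$$
with their stationary corners slightly rounded. The motion has period $2$. Between the bodies is the channel $\{|x_1|\le3,\ |x_2-h|\le\frac12\}$.

The curves
$$x_1=c+t/2,\qquad x_2=\chi(x_1)\sin2\pi c+c',\qquad |c'|\le\tfrac12,$$
have speed at most $1/\sqrt2$. They fill the channel and rule its walls, so $\partial Q$ is uniformly time-like. Each of them runs from one end of the channel to the other. Outside the channel the domain is stationary and connected. Hence every point of $\partial Q$ is accessible both forward and backward.

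On the other hand, *a causal curve in the part $|x_1|\le1$ of the channel cannot move a distance $1$ to the left.* Suppose it did so in time $T$. Then $2x_1-t$ would decrease by $2+T$, passing through more than $1+T$ consecutive points of $\mathbb Z+\frac12$. At these points $x_2\ge\frac12$ and $x_2\le-\frac12$ alternately. The distance travelled would therefore exceed $T$, which is impossible.

Let $H$ be the part of the channel where $x_1=0$. It follows that a time-like curve with both ends on $\partial C$ either misses $H$ or has positive intersection number with $H$, crossings to the right being counted as positive. So a curve of this kind which meets $H$ cannot be deformed into $\partial C$.

It also follows that the diffeomorphisms $\Psi^t$ of [ER] do not exist here. Take a path $y(\sigma)$ in $\Omega_0$ with ends on $\{|x|=\rho\}$ which passes once through the channel from right to left. If $|\partial_t\Psi^t|\le r<1$ and $\partial_y\Psi^t$ were bounded, the curve $(\Psi^t(y(\epsilon t)),t)$ would be time-like for small $\epsilon$. The homotopy $(\Psi^{\lambda t}(y(\epsilon t)),\lambda t)$, $0\le\lambda\le1$, shows that its intersection number with $H$ would be $-1$, a contradiction.

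By Theorem 4.2 this obstacle is nevertheless determined by its Cauchy data.

## §4. Determination of the Accessible Region from Cauchy Data

**§4.1.** We can now state the main results.

**Theorem 4.1.** *Suppose that $L$ has property (U), and let $Q$ and $R$ be moving domains. Then $\mathcal K(Q;\Sigma,\Sigma')=\mathcal K(R;\Sigma,\Sigma')$ if and only if $D(Q)=D(R)$.*

**Theorem 4.2.** *Suppose that $L$ has property (U) and satisfies (5), and let $Q$ be a moving domain.*

(a) *If every point of $\partial Q$ is accessible both forward and backward, then for any $\Gamma$ and $\Gamma'$ no other moving domain has the data $\mathcal K(Q;\Gamma\times\mathbb R,\Gamma'\times\mathbb R)$.*

(b) *Otherwise there are moving domains $R\ne Q$ with $\mathcal K(R)=\mathcal K(Q)$. They can be taken to be arbitrarily small, compactly supported perturbations of $Q$.*

Under the hypotheses of [ER, Theorem 4.1], every path in $\Omega_0$, traversed slowly enough and transported by $\Psi^t$, gives a time-like curve. So all points are accessible, and part (a) contains that theorem.

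The proofs use two consequences of (U), which are proved in §4.2. In the first, $M$ is $M_Q$ for any moving domain $Q$, the point $p$ may lie on $\partial M$, and no boundary condition is imposed.

**Proposition 4.3.** *Let $W$ be open in $M$, and let $p\in W$ have time coordinate $t_p$. Let $\eta>0$, and let $\gamma_k$ be curves in $W$, defined for $|t-t_p|\le\eta$, with $g(\dot\gamma_k,\dot\gamma_k)\ge\eta$ and $\gamma_k(t_p)\to p$. Then $p$ has a neighborhood $N$ in $W$ with the following property. If $u\in C^\infty(W)$ solves $Lu=0$ or $L^*u=0$, and $\operatorname{supp}u$ meets none of the $\gamma_k$, then $u=0$ in $N$.*

**Proposition 4.4.** *Let $S$ be a nonempty smooth time-like hypersurface in the interior of $M_Q$, contained in $I_Q^+(\Sigma)\cap\{t<T_1\}$. Then there is an $f\in C_c^\infty(\Sigma)$ such that $u_Q^f$ does not vanish identically on $S$.*

We will also use the following remark. If a smooth solution has zero Cauchy data on an open part of $\partial C$, then it vanishes to infinite order there, since $\partial C$ is non-characteristic. Extending it by zero and applying (U), we see that its support misses that part of $\partial C$.

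*Proof of Theorem 4.1.* Since $\Sigma$ and $\Sigma'$ are open and vertical lines are time-like,
$$D(Q)=I_Q^+(\Sigma)\cap I_Q^-(\Sigma').$$
In particular $D(Q)$ is open in $M_Q$.

Suppose first that the data agree. By symmetry it suffices to show that each time-like curve $\gamma$ in $M_Q$ from $\Sigma$ to $\Sigma'$ lies in $M_R$. Since $M_R$ is closed, Proposition 2.1(a) allows us to assume that $\gamma\subset Q$. Shrinking $(T_0,T_1)$ preserves the equality of the data, so we may also assume that this interval is bounded.

Put $F_Q=I_Q^+(\Sigma)$ and $F_R=I_R^+(\Sigma)$. From now on $f$ ranges over $C_c^\infty(\Sigma)$. By Proposition 2.2, $u^f_Q$ vanishes outside $F_Q$ and $u_R^f$ vanishes outside $F_R$. The set
$$W=M_R\cap Q\cap\{t<T_1\}$$
is open in $M_R$, and $w^f=u_Q^f-u_R^f$ is a smooth solution on it. Let $E$ be the set of points of $W\cap R$ having a neighborhood in $W$ on which *all* the $w^f$ vanish. It is open in $\overline C$. We will prove that $\gamma\subset E$.

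The functions $w^f$ have zero Cauchy data on $\Gamma'\times(-\infty,T_1)$. The remark above and Proposition 4.3, applied to a fixed vertical segment, give
$$\Gamma'\times(-\infty,T_1)\subset E. \tag{6}$$
Next we claim that
$$E\cap F_R\subset F_Q. \tag{7}$$
Indeed, suppose that $p\in E\cap F_R$ and $p\notin F_Q$. Then $I_Q^-(p)\cap E\cap F_R$ is open in $\overline C$, contains the points just below $p$, and is disjoint from $F_Q$. On this set $u_R^f=u_Q^f=0$ for all $f$. That contradicts Proposition 4.4 for $R$.

Now use the coordinates which straighten $Q$, and write $\gamma(t)=(y(t),t)$, $t_0\le t\le t_1$. By Proposition 2.1(c),
$$F_Q\cap\{t<T_1\}=\{\phi(y)<t<T_1\}$$
with $\phi$ continuous. The graph of $\phi$ is the first wave front from $\Sigma$. Since $\gamma\subset F_Q$, we have $\phi(y(s))<s$. For $t_0\le s\le t_1$ define
$$\gamma_s(t)=\big(y(\max(s,t)),\,t\big),\qquad \phi(y(s))\le t\le t_1 .$$
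Thus $\gamma_s$ starts at a point $p_s$ of the front, rises vertically to $\gamma(s)$, and then follows $\gamma$. It lies in $Q$. Its initial point $p_s$ is not in $F_Q$, and all its other points are.

Let $\mathcal S$ be the set of $s\in[t_0,t_1]$ with $\gamma_s\subset E$. By (6), $t_1\in\mathcal S$. The compact sets $\gamma_s$ depend continuously on $s$, so $\mathcal S$ is open. To show that it is closed, let $s_k\in\mathcal S$ tend to $s$. Then $\gamma_s\subset M_R$, and so $\gamma_s\subset W$.

By (7), $p_{s_k}$ belongs to neither $F_Q$ nor $F_R$. Prolong $\gamma_{s_k}$ backward from $p_{s_k}$ along the vector field $X_R$ *of the domain $R$*, for a fixed short time. The flow of $X_R$ preserves $R\cap\overline C$. Since $p_{s_k}\to p_s\in Q$, the time can be chosen independent of $k$ so that the added arcs also stay in $Q$. They are then time-like curves in both $M_Q$ and $M_R$. Apart from its final point, the $k$-th arc therefore lies in
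$$I_Q^-(p_{s_k})\cap I_R^-(p_{s_k})\cap Q\cap R .$$
This set is open in $\overline C$ and disjoint from $F_Q\cup F_R$, so all $u_Q^f$ and $u_R^f$ vanish on it. Hence the prolonged curves lie in $E$.

The tangent vectors of the prolonged curves are values of $\dot\gamma$, $X_Q$ or $X_R$ over a fixed compact set. So $g$ has a positive lower bound on them. The final point $\gamma(t_1)$ of $\gamma_s$ is in $E$ by (6). At every other point $p$ of $\gamma_s$, including $p_s$, Proposition 4.3 applies in $M_R$. It gives an open neighborhood $N$ of $p$ in $W$ on which all the $w^f$ vanish.

To conclude that $p\in E$ we must exclude $p\in\partial R$. Suppose that $p\in\partial R$. The forward integral curve of $X_R$ from $p$ lies in $\partial R$. For a short time it also lies in $Q$, and hence in $I_Q^+(p)$. Moreover $I^+_Q(p)\subset F_Q$: if $q\in I_Q^+(p)$, then $I_Q^-(q)$ is a neighborhood of $p\in\overline{F_Q}$ and so meets $F_Q$. Therefore $N\cap\partial R\cap F_Q$ is a nonempty open piece of $\partial R$ in the interior of $M_Q$. On it $u_Q^f=u_R^f=0$ for all $f$. This contradicts Proposition 4.4 for $Q$.

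Thus $\gamma_s\subset E$, and $\mathcal S$ is closed. It follows that $t_0\in\mathcal S$, so that $\gamma\subset\gamma_{t_0}\subset E\subset M_R$. We have shown that $D(Q)=D(R)$.

Conversely, suppose that $D(Q)=D(R)=D$. Since $D$ is open in both $M_Q$ and $M_R$, these two sets coincide near each point of $D$. Fix $f\in C_c^\infty(\Sigma)$ and put $P=I_R^-(\Sigma')$. Define $\tilde u=u_Q^f$ on $D$ and $\tilde u=0$ on $P\setminus D$.

If $p\in D$ and $u_Q^f(p)\ne0$, Proposition 2.2 gives a time-like curve in $M_Q$ from $\operatorname{supp}f$ to $p$. This curve lies in $D$, hence in $M_R$. By Proposition 2.1(b), every limit of such points $p$ lies in $I_R^+(\Sigma)$. If the limit is in $P$, it is therefore in $D$. So $\tilde u$ vanishes near each point of $P\setminus D$, and it is a smooth solution in $P$.

The function $\tilde u$ vanishes on $P\cap\partial R$. It equals $f$ on $P\cap\partial C$, because $P\cap\Sigma\subset D$. By Proposition 2.2, $\tilde u=u_R^f$ in $P$. Thus $u_R^f=u_Q^f$ near $\Sigma'\cap D$, and $u_R^f=0$ near $\Sigma'\setminus D$. By symmetry $u_Q^f=0$ near $\Sigma'\setminus D$ as well. Hence the data agree. ∎

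*Proof of Theorem 4.2.* (a) By Proposition 2.3, $D(Q)=M_Q$. If $R$ has the same data, Theorem 4.1 gives $M_Q=D(R)$. So $M_Q$ is open and closed in $M_R$. The set $M_R$ is connected, since $R$ and $\partial C$ are. Hence $M_Q=M_R$ and $Q=R$.

(b) Suppose that $p\in\partial Q$ is not accessible forward; the other case is symmetric. Then $I_Q^-(p)$ is a neighborhood in $M_Q$ of the boundary point $p-1$, and no time-like curve in $M_Q$ starting on $\partial C$ meets it. Form $R\subset Q$ by pushing $\partial Q$ slightly into $Q$ within this neighborhood. If the deformation is small in $C^1$, then $R$ is a moving domain. The sets $M_Q$ and $M_R$ contain the same time-like curves starting on $\partial C$. So $D(R)=D(Q)$ for $\Sigma=\Sigma'=\partial C$, and Theorem 4.1 gives $\mathcal K(R)=\mathcal K(Q)$. ∎

**§4.2.** Here we prove Propositions 4.3 and 4.4. Property (U) is assumed throughout.

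**Lemma 4.5.** *Let $(z,s)\in\mathbb R^n\times\mathbb R$ be smooth coordinates in which the open set $U$ is convex. Suppose that all vectors $(\dot z,1)$ with $|\dot z|\le c$ are time-like in $U$. Let $(z_0(s),s)$ and $(z_1(s),s)$, $|s|\le h$, be smooth curves in $U$ with the same endpoints and with $|\dot z_j|\le c$. Let $u$ be a smooth solution of $Lu=0$ or $L^*u=0$ in $U$. If $\operatorname{supp}u$ misses the first curve, it misses the second.*

*Proof.* For $0\le r\le1$ put $z_r=(1-r)z_0+rz_1$ and
$$\mathcal T_r=\{|z-z_r(s)|\le\epsilon,\ |s|\le h\}.$$
Take $\epsilon$ so small that all these tubes lie in $U$ and $\mathcal T_0$ misses $\operatorname{supp}u$. If some $\mathcal T_r$ meets $\operatorname{supp}u$, there is a least such $r$, and it is positive.

The end discs of this $\mathcal T_r$ are those of $\mathcal T_0$, and each of its interior points belongs to an earlier tube. So $\operatorname{supp}u$ touches $\mathcal T_r$ only on the lateral surface, at points with $|s|<h$. This surface is smooth. It is time-like, because it is ruled by translates of $(z_r(s),s)$. This contradicts (U). ∎

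*Proof of Proposition 4.3.* Choose coordinates $(z,s)$ centered at $p$ in which $g=ds^2-|dz|^2$ at $p$ and $\partial_s$ points to the future. If $p\in\partial M$, we also arrange that $M=\{z_n\ge0\}$ near $p$. This is possible because $\partial M$ is time-like: take $z_n$ to be a normalized defining function, and complete $dz_n$ to an orthonormal coframe at $p$.

Over a compact neighborhood of $p$, the vectors with $t$-component $1$ and $g\ge\eta$ form a compact set of time-like vectors. Hence there are constants $c_0<c<1$ and a coordinate ball $B\subset\{|t-t_p|<\eta\}$ about $p$, with $B\cap M\subset W$, such that in $B$:

- $s$ increases along each $\gamma_k$, and $|dz/ds|\le c_0$ there;
- every vector with $|dz/ds|\le c$ is time-like.

Let $h$ be a quarter of the radius of $B$. For large $k$ the curve $\gamma_k$ contains an arc $(z^k(s),s)$, $|s|\le h$, in $B$, and $z^k(0)\to0$. Let $U$ be the convex set $B\cap\operatorname{int}M$, and put
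$$N=M\cap\{|z|+|s|<(c-c_0)h/2\}.$$

Let $u$ be as in the statement. Translate each arc slightly in the positive $z_n$ direction and mollify it. In this way we may assume that the arcs are smooth and lie in $U$. They still miss $\operatorname{supp}u$ and satisfy $|\dot z^k|\le c_0$ and $z^k(0)\to0$.

Let $(\zeta,\sigma)\in N\cap U$. The broken line which joins the ends of the $k$-th arc through $(\zeta,\sigma)$ lies in $U$. For large $k$ its slopes are at most
$$\frac{c_0h+|z^k(0)|+|\zeta|}{h-|\sigma|}<c .$$
We can round its corner so that it still passes through $(\zeta,\sigma)$ and has slope at most $c$. Lemma 4.5 gives $u(\zeta,\sigma)=0$. By continuity $u=0$ in $N$. ∎

*Proof of Proposition 4.4.* We use the duality argument familiar from approximate controllability, with a source so small that time-like curves can pass around it.

Fix $p\in S$, and choose the straightening field $X$ tangent to $S$ near $p$. In suitable local coordinates on $Y$ we then have $p=(0,t_p)$ and $S=\{y_n=0\}$ near $p$. Fix $\delta>0$ so small that this description is valid for $|y|\le\delta$, $|t-t_p|\le\delta$, that $t_p+\delta<T_1$, and that $p-3\delta\in I^+(\Sigma)$. For $r<\delta/2$ put
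$$B=\{|y|\le2r\},\qquad Z=\{y_n=0,\ |y|\le r\},\qquad W=(Y\setminus Z)\times\mathbb R .$$

We claim that for small $r$:
$$\text{every point of }(B\setminus Z)\times(t_p-2\delta,\infty)\text{ is reached from }\Sigma\text{ by a time-like curve in }W. \tag{8}$$
Follow a time-like curve from $\Sigma$ to $p-3\delta$ until it first meets $\partial B\times\mathbb R$, and then rise vertically until time $t_p-3\delta$. Since $n\ge2$, any two points of $B\setminus Z$ are joined in $B\setminus Z$ by a path of length at most $11r$. By (4), such a path traversed in time $\delta$ is time-like if $r$ is small. After traversing it, rise vertically again. This proves (8).

Take a nonzero $\psi\in C_c^\infty(S)$ supported in $Z\times(t_p-\delta,t_p+\delta)$. We construct a continuous function $v$ on $M_Q$, smooth outside $\operatorname{supp}\psi$, with
$$L^*v=\psi\,dS,\qquad v=0\ \text{on }\partial M_Q,\qquad v=0\ \text{for }t\ge t_p+\delta. \tag{9}$$
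Since $S$ is non-characteristic, the Cauchy problem for $L^*$ on $S$ has a solution in formal power series in $y_n$. Take the data $0$ and $b\psi$, where $b$ is a smooth nonvanishing function. All coefficients of the series are supported in $\operatorname{supp}\psi$. By Borel's lemma the series is the Taylor series of a smooth $v_0$ supported close to $\operatorname{supp}\psi$, and $L^*v_0$ vanishes to infinite order on $S$.

Let $v_+=v_0$ for $y_n>0$ and $v_+=0$ otherwise. With the right choice of $b$ we have $L^*v_+=\psi\,dS+G$, where $G$ is smooth and supported close to $\operatorname{supp}\psi$. Subtracting from $v_+$ the smooth backward solution of the Dirichlet problem $L^*v_1=G$, we obtain (9).

Green's formula gives
$$\int_S\psi\,u_Q^f\,dS=-\int_{\partial C}f\,(\nu\cdot A\nu)\,\partial_\nu v .$$
Suppose that $u_Q^f=0$ on $S$ for all $f\in C_c^\infty(\Sigma)$. Then $v$ has zero Cauchy data on $\Sigma$. Since $t_p+\delta<T_1$, it has zero Cauchy data on all of $\Gamma\times(T_0,\infty)$. So its support misses that set.

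Let $(y(t),t)$, $t_0\le t\le t_1$, be a time-like curve in $W$ starting on $\Sigma$. Consider the set of $s\in[t_0,t_1]$ for which the curve
$$\big(y(\min(s,t)),\,t\big),\qquad t\ge t_0,$$
misses $\operatorname{supp}v$. This set contains $t_0$. It is open, because $v$ vanishes for large $t$. It is closed, because these curves have a common initial point outside $\operatorname{supp}v$ and Proposition 4.3 applies in $W$ at every other point of a limit curve. So it contains $t_1$, and $v$ vanishes along the given curve.

By (8) and continuity, $v=0$ on $B\times(t_p-2\delta,\infty)$. This is a neighborhood of $\operatorname{supp}\psi$, and we have a contradiction to (9). ∎

**§4.3.** It remains to give classes of operators with property (U).

**1. Coefficients analytic in time.** We use the theorem of Robbiano–Zuily [RZ] and Tataru [T] in the same form as [ER, §4.1]. Suppose that a second order operator has smooth coefficients which are analytic in $t$, locally uniformly in $x$, and a real principal symbol which is elliptic on $\{\tau=0\}$. Then its smooth solutions continue uniquely across every smooth non-characteristic hypersurface.

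Since $A>0$, this applies to $L$ and $L^*$ when the coefficients in (1) are analytic in $t$. So Theorems 4.1 and 4.2 hold for all the operators of [ER]. For coefficients analytic in all variables, Holmgren's theorem gives the same conclusion even for distribution solutions [Hö, Theorem 8.6.5].

**2. Generic smooth coefficients.** Let $\mathcal L$ be one of the following classes:

- all operators (1);
- those with principal part $\partial_t^2-\Delta$;
- those of the form $\partial_t^2-\Delta+V(x,t)$.

Give $\mathcal L$ the topology of $C^\infty$ convergence of coefficients on compact sets. Then $\mathcal L$ is separable and completely metrizable, and $L\mapsto L^*$ is a homeomorphism of $\mathcal L$. Operators with real analytic coefficients are dense. To see this, interpolate to $\partial_t^2-\Delta$ outside a large ball and convolve the coefficients with a narrow Gaussian.

**Proposition 4.6.** *The operators in $\mathcal L$ without property (U) form a set of first category. Hence there is a dense $G_\delta$ subset of $\mathcal L$ on which (3) holds for all $Q$, $R$, $\Sigma$ and $\Sigma'$ simultaneously.*

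*Proof.* Fix a countable base of $\mathcal L$. Consider quadruples $(\mathcal O,B,\omega,q)$, where $\mathcal O$ is a basic open set, $B\subset\mathbb R^{n+1}$ is a closed ball with rational center and radius, $\omega\subset B$ is a finite union of open rational balls, and $q\in B$ is a rational point. There are countably many. Call a quadruple *rigid* if, for every real analytic $L'\in\mathcal O$, each $u\in C^2(B)$ with $L'u=0$ and $u|_\omega=0$ satisfies $u(q)=0$.

For a rigid quadruple and an integer $m$, let $\mathcal Z$ be the set of $L\in\mathcal O$ for which there is a $u$ with
$$Lu=0\ \text{in }B,\qquad u|_\omega=0,\qquad u(q)=1,\qquad\|u\|_{C^3(B)}\le m .$$
By the Arzelà–Ascoli theorem, each operator in $\overline{\mathcal Z}$ has a $C^2$ solution with $u|_\omega=0$ and $u(q)=1$. So $\overline{\mathcal Z}\cap\mathcal O$ contains no analytic operator, and $\mathcal Z$ is nowhere dense.

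Now suppose that a smooth solution of $Lu=0$ vanishes on one side of a time-like hypersurface $S$ near $p\in S$, and that $p\in\operatorname{supp}u$. We show that $L$ lies in one of the sets $\mathcal Z$. Choose a rational ball $B$, with $p$ in its interior, on which $u$ is a solution. Take coordinates $(z,s)$ centered at $p$ in which $S=\{z_n=0\}$, the field $\partial_s$ is time-like, and $u=0$ for $z_n<0$. There are a coordinate ball $U\subset B$ about $p$, a number $c>0$, and a basic neighborhood $\mathcal O$ of $L$, such that the vectors with $|dz/ds|\le c$ are time-like in $U$ for every $L'\in\mathcal O$.

Fix a small $h>0$, and consider the segment $z=(0,\dots,0,-\epsilon)$, $|s|\le h$. There are rational points $q$ arbitrarily near $p$ with $u(q)\ne0$. If $\epsilon$ is small and $q$ is near enough to $p$, a smooth curve in $U$ with $|dz/ds|\le c$ joins the ends of the segment through $q$. Cover the segment by a set $\omega$ on which $u=0$.

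For analytic $L'\in\mathcal O$, Holmgren's theorem makes the proof of Lemma 4.5 valid for $C^2$ solutions. So $(\mathcal O,B,\omega,q)$ is rigid. The solution $u/u(q)$ shows that $L\in\mathcal Z$ for large $m$.

Thus the operators $L$ for which unique continuation fails form a set of first category. Taking adjoints, the same is true of those for which it fails for $L^*$. The last assertion follows from Baire's theorem and Theorem 4.1. ∎
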